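\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Abs}[2][]{\|#2\|_{#1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\onto}{\twoheadrightarrow}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\begin{document}
\title[Maximal pockets for all generating sets]{A group with pockets of
asymptotically maximal depth for all finite generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20P05}
\begin{abstract}
In an infinite finitely generated group, an element of length $n$ has
dead-end depth at most $n+1$ and retreat depth at most $n/2$. We
construct a torsion-free two-generator group in which both bounds are
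asymptotically attained with respect to every finite generating set.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be an infinite group with a finite generating set $A$, and
write $\Abs[A]{g}$ for the word length of $g\in G$. The \emph{depth}
of $g$ is its distance from the set of elements longer than $g$. One
says that $G$ has \emph{deep pockets} with respect to $A$ if depth is
unbounded.

Depth is bounded for every generating set in hyperbolic groups, by
Bogopol'ski\u{\i} \cite{Bo}, in virtually abelian groups, by Warshall
\cite{W1}, and in groups with more than one end, by Lehnert \cite{L}.
Cleary and Taback \cite{CT} found deep pockets in the lamplighter
group, Cleary and Riley \cite{CR} in a finitely presented group, and
Silva \cite{Si} in many other wreath products. These results concern
particular generating sets, and Riley and Warshall \cite{RW} showed
that the choice matters. The lamplighter group itself has pockets of
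linear depth for one generating set and bounded depth for another
\cite{W3}.

Warshall \cite{W2} then proved that the discrete Heisenberg group has
deep pockets for every finite generating set. A later proof by Bagnoud
and Bodart \cite{BB} yields elements $g$ of depth at least a constant
times $\Abs[A]{g}^{1/2}$. On the other side, no element of any
infinite group has depth greater than $\Abs[A]{g}+1$
(Proposition~\ref{upper}). One may therefore ask how deep the pockets
of a group can be if they are to occur in all of its Cayley graphs. We
show that the general upper bound is the right answer, leading
constant included.

\begin{prop}\label{depth}
There is an infinite torsion-free two-generator group $G$ such that,
for every finite generating set $A$, infinitely many $g\in G$ have
depth at least
\[
\Abs[A]{g}-2\Abs[A]{g}^{49/50}.
\]
In particular, the upper limit of the ratio of depth to length is $1$
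for every $A$.
\end{prop}

\begin{defin}
The \emph{retreat depth} of $g$ is the least $d\ge0$ such that $g$ can
be joined to infinity by a path through elements of length at least
$\Abs[A]{g}-d$.
\end{defin}

Retreat depth is bounded in the Heisenberg group \cite{W2}. In general
it is at most $\Abs[A]{g}/2$, as was shown by Funar, Giannoudovardi
and Otera \cite{FGO} and by Gapinski, Horak and Weber \cite{GHW}; see
also \cite{BG}. Our elements asymptotically attain this bound as well,
and the construction is quite flexible. Let $\HH$ be the class of
non-elementary hyperbolic groups that are fundamental groups of finite
aspherical $2$-complexes. Such groups are torsion-free.

\begin{prop}\label{retreat}
Every $G_0\in\HH$ has an infinite torsion-free quotient $G$ with the
following property. For every finite generating set $A$ of $G$,
infinitely many $g\in G$ have both retreat depth at least
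$\frac12\Abs[A]{g}-\Abs[A]{g}^{49/50}$ and depth at least
$\Abs[A]{g}-2\Abs[A]{g}^{49/50}$.
\end{prop}

Proposition~\ref{depth} is the case in which $G_0$ is free of rank
$2$. We know of no earlier group in which either bound is
asymptotically attained, even for one generating set. Our groups are
not finitely presented, and the lengths at which we produce pockets
form a sparse set. We do not know whether either limitation can be
removed. We have not tried to optimize the exponent $49/50$.

The group $G$ is a limit of hyperbolic groups, as in Ol'shanski\u{\i}'s
constructions \cite{Os}. At each stage we adjoin an element $t$ and
declare, for every $h$ of length $r$, that $th$ equals a random
element of length slightly more than $r$. This is a quotient at a
density tending to the critical value $1/2$ of Gromov's model
\cite{Gr2}, far outside the range of small cancellation. To keep it
hyperbolic we adapt Ollivier's treatment of random quotients
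\cite{Ol1}. The main difficulty is to keep $t$ of length $2r$, since
independent random relators at such densities have much shorter
consequences. We overcome it by selecting each relator from several
candidates, using a closure argument like the one of Shelah and
Spencer for sparse random graphs \cite{SS}.

Section~\ref{prel} contains the upper bounds and some facts about
hyperbolic groups and triangulated discs. In Section~\ref{limit} we
reduce Proposition~\ref{retreat} to one stage of the construction. In
Section~\ref{global} we reduce that stage to a statement about
diagrams with few faces, which is proved in Section~\ref{local}.

\section{Preliminaries}\label{prel}
We write $B(n)$ and $S(n)$ for the ball and sphere of radius $n$ about
the identity, and $l(v)$ for the length of a word $v$. We start with
the upper bounds and with a configuration that comes close to them.

\begin{prop}\label{upper}
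An element $g$ of length $L$ in an infinite finitely generated group
has depth at most $L+1$ and retreat depth at most $L/2$.
\end{prop}

\begin{proof}
Take a bi-infinite geodesic through $g$. Its two points at distance
$L+1$ from $g$ are $2L+2$ apart, so one of them is outside $B(L)$. Now
let $d=\lfloor L/2\rfloor$. If both halves of the geodesic met
$B(L-d-1)$, they would do so at distance at least $d+1$ from $g$. This
would give $2(d+1)\le2(L-d-1)$, which is false.
\end{proof}

\begin{rk}
If $g$ has depth exactly $L+1$, then $gB(L)=B(L)$, so $g$ has finite
order. Thus some error term is unavoidable in Proposition~\ref{depth}.
\end{rk}

\begin{prop}\label{trap}
Suppose that $\Abs[A]{t}\ge2r$ and that $\Abs[A]{th}\le r+E$ for all
$h\in S(r)$. Let $g$ be a longest element of $tB(r)$, and let $L\ge2r$
be its length. Then $g$ has retreat depth at least $L/2-E$ and depth
at least $L-2E$.
\end{prop}

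\begin{proof}
A path that starts at $g$ and leaves $tB(r)$ meets $tS(r)$, which lies
in $B(r+E)$. So the retreat depth is at least $L-r-E\ge L/2-E$. Every
element longer than $g$ lies outside $tB(r)$, so a path from $g$ to
such an element has length at least $2(L-r-E)\ge L-2E$.
\end{proof}

Now let $\Gamma$ be a torsion-free hyperbolic group with a fixed
finite generating set. We use the following standard facts
\cite{Gr1,BH}.
\begin{itemize}
\item There is an integer $\delta\ge1$ such that points of a geodesic
triangle with the same image in the comparison tripod are at most
$\delta$ apart, and such that any four points satisfy
\[
d(x,y)+d(z,w)\le\max\set{d(x,z)+d(y,w),\,d(x,w)+d(y,z)}+2\delta.
\]
\item Centralizers of nontrivial elements are cyclic, and there is
$\tau>0$ such that $\Abs{\gamma^n}\ge\tau\abs{n}$ for all $\gamma\ne1$
and $n\in\Z$.
\item If $\Gamma$ is not cyclic, then it is non-elementary and there
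are $\omega,c>0$ with
$\exp(\omega n)\le\abs{S(n)}\le\abs{B(n)}\le c\exp(\omega n)$ for all
$n$. The lower bound is submultiplicativity and the upper bound is due
to Coornaert \cite{Co}.
\end{itemize}

\begin{lem}\label{pairing}
A closed edge path in the Cayley graph of $\Gamma$ with $k\ge3$
geodesic sides can be divided into at most $4k$ open intervals, each
within a side, on whose union there is an involution $\sigma$ with the
following properties. It takes each interval isometrically onto an
interval of another side, reverses orientation, takes vertices to
vertices, and satisfies $d(x,\sigma x)\le k\delta$.
\end{lem}

\begin{proof}
Divide the polygon into $k-2$ geodesic triangles by diagonals. From a
point of the polygon, pass to the other point of its triangle with the
same image in the tripod. If that point is on a diagonal, repeat in
the next triangle. No triangle is visited twice, so we end on another
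side, within $k\delta$ of the starting point. This defines $\sigma$
except at the corners and at the at most $3(k-2)$ points from which we
reach the center of a tripod. Each step is a local isometry that
preserves vertices and reverses the boundary orientation of its
triangle, and the remaining claims follow.
\end{proof}

Our triangulations may have loops and multiple edges. The \emph{area}
of a triangulated disc is its number of triangles.

\begin{lem}\label{filling}
Let $s\ge8\delta$ be even. A closed path in the Cayley graph of
$\Gamma$ made of $m\ge1$ geodesics of length at most $s$ is the
boundary of a triangulated disc of area at most $C_0m$, whose boundary
edges are these geodesics and all of whose edges map to geodesics of
length at most $s$. Here $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
If the path is longer than $s$, let $p$ be a vertex on it farthest
from $1$, and consider the subpath of length $s$ centered at $p$. By
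the four-point inequality its ends are at most $s/2+2\delta\le3s/4$
apart. Replace it by a geodesic chord and repeat. This divides the
disc by at most $4m$ chords into regions of perimeter at most $2s$,
hence of diameter at most $s$. Use the original corners and the ends
of the chords as vertices, and cone off each region from a new vertex
mapped to one of its boundary vertices. Finally, add one triangle for
each end of a chord on the original path, to undo its subdivision.
\end{proof}

The last lemma is a form of Gromov's local-to-global principle
\cite{Gr1,P}. We include a proof, modeled on \cite{Ol2}, because we
need a polynomial bound. A \emph{subdisc} is a region bounded by a
simple closed edge path, and $\abs{\partial D}$ is the number of
boundary edges of $D$.

\begin{lem}\label{lg}
Let $C$ be sufficiently large. Suppose that every subdisc $D$ of a
triangulated disc which has area at most $C^5$ has area at most
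$C\abs{\partial D}$. Then every subdisc $D$ has area at most
$2C\abs{\partial D}$.
\end{lem}

\begin{proof}
We prove $2C\abs{\partial D}\ge a+\sqrt a$ by induction on the area
$a$ of $D$. We may assume $a>C^5$.

Let $U_k$ be the set of triangles of $D$ whose vertices are all at
distance at least $k$ from $\partial D$. For $k\ge1$, the edges with
$U_k$ on exactly one side form edge-disjoint simple closed curves,
which bound proper subdiscs covering $U_k$. Each such edge is a side
of a triangle of $U_{k-1}\setminus U_k$, and no such triangle has two
of them. So $\abs{U_k}\le2C(\abs{U_{k-1}}-\abs{U_k})$. It follows that
$U_k$ is empty for $k>3C\log a$, and that every vertex is within
$R=3C\log a+2$ of $\partial D$.

For each interior vertex choose an edge leading one step closer to
$\partial D$. These edges form a forest. The other interior edges are
dual to a tree on the set of triangles, with degrees at most $3$. One
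of them therefore splits this tree into parts of sizes
$a_1,a_2\ge(a-1)/3\ge a/4$. That edge and the two forest paths from
its ends to $\partial D$ separate the parts, and have total length at
most $2R+1$. If the paths met, one part would be a proper subdisc with
at most $2R+1$ boundary edges, which is impossible since
$a/4>2C(2R+1)$. So $D$ is cut by an arc into two subdiscs, and
\[
2C\abs{\partial D}\ge a+\sqrt{a_1}+\sqrt{a_2}-4C(2R+1)
\ge a+\tfrac43\sqrt a-4C(2R+1)\ge a+\sqrt a.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{retreat}}\label{limit}
One stage of the construction is as follows. We keep the name of a
generating set when passing to a quotient.

\begin{prop}\label{step}
Let $A$ be a finite generating set for $H\in\HH$. Let $q$ be a
sufficiently large integer, and put $r=q^{50}$ and $E=q^{49}$. Then
there are a quotient $H'\in\HH$ of $H$ and an element $t\in H'$ such
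that
\begin{itemize}
\item no nontrivial element of $H$ of length at most $2r$ dies in $H'$,
\item $\Abs[A]{t}\ge2r$ and
\item $\Abs[A]{th}\le r+E$ for every $h\in H'$ with $\Abs[A]{h}=r$.
\end{itemize}
\end{prop}

Its proof occupies the next two sections.

\begin{proof}[Proof of Proposition~\ref{retreat} assuming Proposition~\ref{step}]
Fix a finite generating set $A_0$ for $G_0$. List the finite subsets
of $G_0$ as $A_1,A_2,\dots$, with each occurring infinitely often. We
construct quotients $G_0\onto G_1\onto\cdots$ in $\HH$ and integers
$1=R_0\le R_1\le\cdots$ such that no nontrivial element of $G_{k-1}$
of $A_0$-length at most $R_{k-1}$ dies in $G_k$.

If $A_k$ does not generate $G_{k-1}$, let $G_k=G_{k-1}$ and
$R_k=R_{k-1}$. Otherwise obtain $G_k$ by applying
Proposition~\ref{step} to $G_{k-1}$ and $A_k$, with $q\ge k$ so large
that the $A_k$-ball of radius $2r$ contains the $A_0$-ball of radius
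$R_{k-1}$. Then take $R_k\ge R_{k-1}$ so large that, in $G_k$, the
$A_0$-ball of radius $R_k$ contains the $A_k$-ball of radius $5r$. The
direct limit $G$ is torsion-free and nontrivial, hence infinite.

Let $A$ be a finite generating set for $G$, and lift it to $G_0$. The
lift generates $G_k$ for all large $k$, since finitely many relations
suffice to express $A_0$ in terms of it. So Proposition~\ref{step} is
applied to it at infinitely many stages. At such a stage $k$, no
nontrivial element of $A$-length at most $5r$ in $G_k$ dies in $G$. As
$\Abs[A]{t}\le2r+E\le3r$ in $G_k$, we still have $\Abs[A]{t}\ge2r$ in
$G$. Each element of length $r$ in $G$ is the image of one in $G_k$,
so the third condition also persists. Proposition~\ref{trap} now gives
an element of length $L\ge2r\ge2k^{50}$, and it has the required
properties because $E\le L^{49/50}$.
\end{proof}

\begin{rk}
It is shown in \cite{GHW} that every element lies on a
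$(3,0)$-quasigeodesic ray from the identity. In $G$, a ray from the
identity through $t$ returns to $B(r+E)$ after at least $3r$ steps. So
the constant $3$ cannot be lowered for any generating set of $G$,
whatever additive constant is allowed.
\end{rk}

\section{Proof of Proposition~\ref{step}}\label{global}
Let $\Gamma=H*\langle t\rangle$, a torsion-free hyperbolic group with
generating set $A\cup\set{t}$. From now on $\Abs{\cdot}$ and $\delta$
refer to $\Gamma$, while $S(n)$ and $\omega$ refer to $H$. Geodesic
words of $H$ are geodesic in $\Gamma$. In addition to $E=q^{49}$ and
$r=q^{50}$, put
\[
N=q^6,\qquad M=q^8,\qquad\beta=q^{28},\qquad b=q^{42},\qquad s=r+E.
\]
The constants implied by $O(\cdot)$ depend only on $H$ and $A$, and
$q$ is always assumed large in terms of $H$ and $A$.

For $h\in H$, let $\hat h$ be the shortlex least word representing
$h$. We will choose an element $w_h\in S(s)$ for each $h\in S(r)$ and
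set $H'=\Gamma/K$, where $K$ is the normal closure of the words
\[
\rho_h=t\,\hat h\,\hat w_h.
\]
We write $\Abs{\cdot}'$ for length in $H'$ with respect to
$A\cup\set{t}$.

Let $X$ be a finite aspherical $2$-complex with fundamental group
$\Gamma$. Represent each letter by a based edge loop, so that we may
speak of a path in $X$ \emph{reading} a word. Attach a $2$-cell along
each $\rho_h$ to obtain a complex $Y$ with fundamental group $H'$. All
homotopies of discs below fix the boundary.

\begin{defin}
A \emph{diagram} is a map of a disc $D$ to $Y$ whose boundary reads a
word, together with disjoint closed discs in the interior of $D$,
called \emph{faces}. Each face maps onto one of the new cells by its
characteristic map, with either orientation. The complement $\Sigma$
of the interiors of the faces maps into $X$. A diagram is
\emph{minimal} if no homotopic diagram has fewer faces.
\end{defin}

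By transversality, every map of a disc whose boundary reads a word is
homotopic to a diagram. If a simple closed curve in $\Sigma$ reads a
word, it bounds a subdiagram, which is minimal if $D$ is.

\begin{defin}
A \emph{cut} of a diagram with $n\ge1$ faces is a graph $T$ embedded in
$\Sigma$ such that
\begin{itemize}
\item collapsing each component of $\partial\Sigma$ to a point turns
$T$ into a tree containing all $n+1$ of these points,
\item $T$ meets $\partial\Sigma$ only in vertices of $T$, which lie
between letters of the boundary words, and its other vertices have
degree at least $3$, and
\item after a homotopy of $\Sigma\to X$ fixing $\partial\Sigma$, each
edge of $T$ reads a word.
\end{itemize}
The words are part of the data, and their total length is the
\emph{length} of $T$.
\end{defin}

Cuts always exist. A cut has fewer than $2n$ edges, and opening
$\Sigma$ along it gives a disc $\Delta$ mapping to $X$. Thus
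$\partial\Delta$ determines a closed path in the Cayley graph of
$\Gamma$.

Call a diagram \emph{small} if it is minimal, has between $1$ and $N$
faces, and has a boundary word that is a product of at most $N$
geodesic words.

\begin{prop}\label{small}
The $w_h$ can be chosen so that every small diagram, with $n$ faces
and boundary word $v$, has the following properties.
\begin{enumerate}
\item It has a cut whose edges read geodesic words of length at most
$s$.
\item $l(v)\ge nE/3$.
\item If some face reads $\rho_h^{\pm1}$, then $l(v)>r+\Abs{h}'$.
\end{enumerate}
\end{prop}

We prove this in Section~\ref{local}.

\begin{proof}[Proof of Proposition~\ref{step} assuming Proposition~\ref{small}]
By a \emph{triangulated diagram} we mean a map of a triangulated disc
to $Y$ in which each edge reads a geodesic word of length at most $s$,
and each triangle either maps into $X$ or is a face with sides $t$,
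$\hat h$, $\hat w_h$. Shrinking the faces slightly makes it a diagram.

Consider a diagram with $n$ faces whose boundary is divided into $m$
edges of this kind. Take a cut, subdivide it into such edges, and fill
$\Delta$ by Lemma~\ref{filling}. Add one triangle for each point where
the cut subdivides an edge of $\partial\Sigma$. The result is a
triangulated diagram, homotopic to the given one because $X$ is
aspherical. If the cut is as in (1), or if $n=0$ and no cut is needed,
its area is at most $C_1(m+n)$ for an absolute constant $C_1$. Put
$C=7C_1q$, so that $3C^5\le N$.

Take a triangulated diagram of least area in its homotopy class, with
the given boundary edges. Each of its subdiscs also has least area in
its class. A subdisc of area at most $C^5$ has $m\le N$ boundary edges
and is homotopic to a minimal diagram with $n\le N$ faces. By (2),
$n\le3ms/E\le6qm$, and so by (1) the subdisc has area at most $Cm$.
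Lemma~\ref{lg} applies, and we conclude:
\begin{itemize}
\item[$(*)$] Every map of a disc to $Y$ whose boundary reads a product
of $m\ge1$ geodesic words of length at most $s$ is homotopic to a
triangulated diagram of area at most $2Cm$.
\end{itemize}

In particular $H'$ satisfies a linear isoperimetric inequality with
respect to its relations of length at most $3s$, so it is hyperbolic.
Next, represent an element of $\pi_2(Y)$ by a minimal diagram with
empty boundary word. By $(*)$ it has at most $2C\le N$ faces, and then
by (2) it has none. As $\pi_2(X)=0$, we get $\pi_2(Y)=0$. So the
$2$-complex $Y$ is aspherical and $H'$ is torsion-free.

We claim that $K$ has no nontrivial element of length at most $2r$.
Otherwise let $v$ be a geodesic word for a shortest nontrivial element
of $K$, so that $l(v)\le2r$. By $(*)$ with $m=2$, it bounds a minimal
diagram with at most $4C\le N$ faces. There is at least one face, so
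(3) gives $h\in S(r)$ with $l(v)>r+\Abs{h}'$. Hence $\Abs{h}'<r$. Then
$h$ has the same image in $H'$ as some $h'\in\Gamma$ of length
$\Abs{h}'$, and $h\inv h'$ is a nontrivial element of $K$ of length at
most $r+\Abs{h}'<l(v)$. This contradiction proves the claim.

Since $t=(hw_h)\inv$ in $H'$, the map $H\to H'$ is onto. The claim
gives the first condition of the proposition. It follows that $H'$ is
not abelian, so $H'\in\HH$. If $t$ had the same image as some $g\in H$
of length less than $2r$, then $t\inv g$ would contradict the claim;
this is the second condition. Finally, an element of $A$-length $r$ in
$H'$ is the image of some $h\in S(r)$, and $th=w_h\inv$ has $A$-length
at most $r+E$.
\end{proof}

\section{Proof of Proposition~\ref{small}}\label{local}
We first choose the $w_h$. Call a word $\hat h\hat w$ with $h\in S(r)$
and $w\in S(s)$ a \emph{text}. It has length $2r+E$, and we divide it
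into \emph{blocks} of length $b$. Since $b$ divides $r$ and $s$, each
block is a subword of a shortlex least word. It is therefore itself
shortlex least, and is determined by the element it represents.

\begin{defin}
Let $U$ be a set of words and $z_1,\dots,z_k$ a sequence of texts. A
block $x$ of $z_j$ is \emph{predictable} if one of the following
holds.
\begin{itemize}
\item[(P1)] We have $x=uy^{\pm1}u'$ in $\Gamma$, where
$\Abs{u},\Abs{u'}\le\beta$ and $y$ is a subword of length $b$ of a
word in $U$, of one of $z_1,\dots,z_{j-1}$, or of the part of $z_j$
preceding $x$.
\item[(P2)] There is $\gamma\ne1$ in $\Gamma$ with
$\Abs{\gamma}\le\beta$ and $\Abs{x\inv\gamma x}\le\beta$.
\end{itemize}
The sequence is \emph{dense over $U$} if $1\le k\le N$ and its
predictable blocks have total length greater than $k(r+E/4)$.
\end{defin}

\begin{lem}\label{choose}
The $w_h$ can be chosen so that the texts $z_h=\hat h\hat w_h$ satisfy
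the following.
\begin{itemize}
\item[(a)] No sequence of distinct texts $z_h$ is dense over the empty
set.
\item[(b)] For each $h\in S(r)$ there is
$J_h\subset S(r)\setminus\set{h}$ such that no sequence of distinct
texts $z_g$ with $g\notin J_h$ is dense over
$U_h=\{\hat h\}\cup\{z_g: g\in J_h\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a set $U$ of at most $M$ words of length at most $2r+E$. We count
the sequences of $k$ texts that are dense over $U$, by specifying
which blocks are predictable and then choosing the blocks in order.
Given the earlier blocks, there are $\exp(O(\beta))$ possibilities for
a block satisfying (P1). The same is true for (P2), since the elements
$\gamma$ and $x\inv\gamma x$ determine $x$ up to the centralizer of
$\gamma$, which has only $O(b)$ elements of length at most $2b$. Any
other block has $O(\exp(\omega b))$ possibilities. There are $O(kr/b)$
blocks and $\beta r/b=q^{36}$, so the number of dense sequences is at
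most
\[
\exp\bigl(k(\omega s-\omega E/4+O(q^{36}))\bigr).
\]

For each \emph{index} $(h,i)\in S(r)\times\set{1,\dots,M}$, choose
$w_{h,i}\in S(s)$ uniformly and independently, and attach to the index
the text $\hat h\hat w_{h,i}$. A given sequence of $k$ texts can come
from at most $M^k$ sequences of distinct indices, and comes from each
with probability at most $\exp(-k\omega s)$. Summing over $k$, the
expected number of sequences of distinct indices whose texts are dense
over $U$ is at most $\exp(-\omega E/8)$. This remains true if we
condition on the texts of some indices, let $U$ depend on them, and
count only sequences avoiding those indices.

For $h\in S(r)$, define an \emph{$h$-chain} to be a list of disjoint
sequences of distinct indices, each dense over the set consisting of
$\hat h$ and the texts of the preceding sequences. We have
$1+16qN\le M$. So, by successive conditioning, the expected number of
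$h$-chains with $16q$ terms is at most
$\exp(-2\omega qE)=\exp(-2\omega r)$. Since
$\abs{S(r)}=O(\exp(\omega r))$, there is an outcome in which no $h$
has such a chain and no sequence of distinct indices is dense over the
empty set.

Fix this outcome. For each $h$, take an $h$-chain (possibly empty)
that cannot be extended, and let $I_h$ be the set of its indices. Then
$\abs{I_h}<M$, so we may choose $i(h)$ with $(h,i(h))\notin I_h$. Put
$w_h=w_{h,i(h)}$ and $J_h=\{g:(g,i(g))\in I_h\}$. Part (a) is clear.
Part (b) holds because the chain cannot be extended, and because a
sequence dense over $U_h$ is dense over any larger set.
\end{proof}

Fix these $w_h$, and put $\kappa=12N\delta$. Suppose that a small
diagram has a cut whose edges read geodesic words. Then
$\partial\Delta$ has at most $12N$ geodesic sides: the at most $3n+N$
sides of $\partial\Sigma$ are subdivided at most $4n$ times, and the
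cut contributes at most $4n$ more. Lemma~\ref{pairing} therefore gives
an involution $\sigma$ on $O(N)$ intervals of $\partial\Delta$, which
moves points by at most $\kappa$ in the Cayley graph. Call the diagram
\emph{tight} if it has such a cut with all edges of length at most
$2\kappa+1$.

\begin{lem}\label{tight}
A tight small diagram has properties \textup{(2)} and \textup{(3)} of
Proposition~\ref{small}.
\end{lem}

\begin{proof}
We prove (3), and indicate at the end the changes needed for (2). Let
$f$ be a face reading $\rho_h^{\pm1}$, and let $\eta$ be its side
reading $\hat h$. Call a face \emph{old} if it reads $\rho_g^{\pm1}$
with $g\in J_h$, and \emph{new} otherwise. Thus $f$ is new. Let
$Z\subset\partial\Delta$ be the union of $\eta$ and the boundaries of
the old faces, and let $Z'$ be the rest of the boundaries of the new
faces.

Let $n'\ge1$ be the number of new faces. List their distinct texts as
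$z_1,\dots,z_k$, with multiplicities $m_1\ge\dots\ge m_k$, and put
$m_{k+1}=0$. Predictability will refer to this sequence and to $U_h$.
Let $\pi_j$ be the total length of the predictable blocks of $z_j$,
and let $P=\sum m_j\pi_j$ be their total length on all new faces. No
initial segment of the sequence is dense, so summation by parts gives
\begin{equation}\label{upperP}
P=\sum_{j=1}^k(m_j-m_{j+1})(\pi_1+\dots+\pi_j)\le n'(r+E/4).
\end{equation}

We now bound $P$ from below. A point of a face, other than one on its
letter $t$, has a \emph{position} $p\in[0,2r+E]$ in its text $z$. For
integer $p$, let $z(p)$ be the element represented by the first $p$
letters. On an interval $I$ of this kind, the path in the Cayley graph
is $p\mapsto\gamma_Iz(p)$ for some $\gamma_I\in\Gamma$. If $\sigma I$
lies on a text $z'$, then with $\gamma=\gamma_{\sigma I}\inv\gamma_I$
we have
\begin{equation}\label{match}
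d(\gamma z(p),z'(\pm p-\theta))\le\kappa
\end{equation}
for all integer positions $p$ in $I$, where the sign and the integer
$\theta$ depend only on $I$.

Discard the points within $3b$ of an end of their interval. Also, when
$z=z'$ and the sign is negative, discard the points $x$ for which the
positions of $x$ and $\sigma x$ differ by less than $2b$. The
discarded set is $\sigma$-invariant and has length $O(Nb)$. It
contains the letters $t$ of the faces and the edges of the cut, since
$2\kappa+1<b$.

\emph{Claim.} Let $x\in Z'$ not be discarded. If $\sigma x\in Z$, then
$x$ lies in a predictable block. If $\sigma x\in Z'$, then $x$ or
$\sigma x$ does.

In the second case we may exchange $x$ and $\sigma x$. So assume that
$\sigma x$ lies in $Z$, or on an earlier text than $x$, or on the same
text $z$ at a position no later than that of $x$. Let $[a,a+b]$ be the
block containing $x$. The interval $I$ containing $x$ includes all
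positions in $[a-2b,a+3b]$. By \eqref{match}, the block satisfies (P1)
if $\sigma x$ lies in $Z$ or on an earlier text. It also does if
$\sigma x$ lies on the same text and the sign is negative, for then
the image of the block ends no later than position $a$.

There remains the case of the same text and a positive sign, in which
$\theta\ge0$. If $\theta\ge\sqrt b$, let $j=\lceil b/\theta\rceil$.
Applying \eqref{match} $j$ times gives
\[
d(\gamma^jz(p),z(p-j\theta))\le j\kappa\le\sqrt b\,\kappa\le\beta
\qquad\text{for }p=a\text{ and }p=a+b.
\]
Since $j\theta\ge b$, the block satisfies (P1). If $\theta<\sqrt b$,
then $z(p)\inv\gamma z(p)$ has length at most $\kappa+\sqrt b\le\beta$
for $p=a$ and $p=a+b$. So the block satisfies (P2) unless $\gamma=1$.

Suppose that $\theta<\sqrt b$ and $\gamma=1$. The two faces involved
have opposite orientations, since $\sigma$ reverses the orientation of
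$\partial\Delta$ but preserves the direction of the text. In
particular they are distinct. Position $a$ occurs in both $I$ and
$\sigma I$, and these two points have the same image in the Cayley
graph. A simple arc joining them across $\Delta$ thus maps to a
null-homotopic loop in $X$. After a homotopy making this arc constant,
the two faces are mirror images and cancel. This contradicts
minimality and proves the claim.

Let $\lambda_1$ and $\lambda_2$ be the lengths of the parts of $Z'$
that $\sigma$ takes into $Z$ and into $\partial D$, respectively. Let
$\lambda_3$ be the length of the part of $Z$ that it takes into
$\partial D$. Every block of $\eta$ is predictable because
$\hat h\in U_h$. So the claim gives
\[
P\ge r+\lambda_1+\tfrac12\bigl(n'(2r+E)-r-\lambda_1-\lambda_2\bigr)-O(Nb).
\]
Comparison with \eqref{upperP} yields
\begin{equation}\label{free}
\lambda_2\ge r+\lambda_1+n'E/2-O(Nb).
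\end{equation}

Next project $\partial\Delta$ to the Cayley graph of $H'$. The
projection agrees with a lift of $D$ to the universal cover of $Y$, so
the boundary of each face becomes a closed loop. Let $\phi(x)$ be the
distance there from the initial point of $\eta$ to $x$. The total
increment of $\phi$ along $Z$, oriented as part of $\partial\Delta$,
is $\Abs{h}'$, since the old faces contribute nothing. If $I$ and
$\sigma I$ both lie in $Z$, their increments cancel to within
$2\kappa$, because $\sigma$ reverses orientation. Every other interval
of $Z$ contributes at most its length. Hence
\[
\Abs{h}'\le\lambda_1+\lambda_3+O(Nb).
\]
Together with \eqref{free}, this gives
\[
l(v)\ge\lambda_2+\lambda_3\ge r+\Abs{h}'+E/2-O(Nb).
\]
As $Nb=q^{48}$ and $E=q^{49}$, property (3) follows.

For (2), let $Z$ be empty, let all faces be new, and replace $U_h$ by
the empty set. Then \eqref{upperP} holds by Lemma~\ref{choose}(a), and
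the claim gives $P\ge\frac12(n(2r+E)-\lambda_2)-O(Nb)$. Therefore
$l(v)\ge\lambda_2\ge nE/2-O(Nb)\ge nE/3$.
\end{proof}

It remains to find short cuts. The shortening argument we use is a
familiar one for diagrams over hyperbolic groups; compare \cite{Os}.

\begin{lem}\label{neck}
Let $T$ be a shortest cut of a small diagram $D$ that is not tight.
After a homotopy, $D$ has a small subdiagram of boundary length at
most $2\kappa$, which has either fewer faces than $D$ or a cut shorter
than $T$.
\end{lem}

\begin{proof}
The edges of $T$ read geodesic words, so one of them, $u$, has length
at least $2\kappa+2$. Let $p$ be a point between letters of $u$ at
distance more than $\kappa$ from both ends, regarded as a point on one
of the two copies of $u$ in $\partial\Delta$. By Lemma~\ref{pairing},
it is within $\kappa$ in the Cayley graph of a vertex $p'$ on another
side. Join $p$ to $p'$ by a simple arc $\alpha$ across $\Delta$. After
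a homotopy inside $\Delta$, the arc reads a geodesic word of length at
most $\kappa$.

In the tree obtained from $T$ by collapsing the components of
$\partial\Sigma$, the path from $p$ to $p'$ begins with a subarc of
$u$, which ends at $p'$ or at an end of $u$. If this subarc were
longer than $\kappa$, we could delete it, add $\alpha$ and suppress
vertices of degree $2$, obtaining a shorter cut. So $p'$ lies on the
other copy of $u$, within $\kappa$ of $p$ along $u$.

The subarc and $\alpha$ now form a simple closed curve in $\Sigma$,
which reads a product of two geodesic words of total length at most
$2\kappa$. This curve crosses $u$, so it separates the two parts of
the tree on either side of the subarc. Each part contains a component
of $\partial\Sigma$. The curve therefore bounds a small subdiagram. If
this contains all the faces, the part of $T$ inside it is a cut
shorter than $T$.
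\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Suppose that some small diagram has boundary length at most $2\kappa$.
Choose one with as few faces as possible and, subject to that, with as
short a cut as possible. It is tight by Lemma~\ref{neck}. Then
Lemma~\ref{tight} gives $2\kappa\ge E/3$, which is false.

So there is no such diagram, and Lemma~\ref{neck} shows that every
small diagram is tight. This gives (1), since $2\kappa+1\le s$, and
Lemma~\ref{tight} gives (2) and (3).
\end{proof}

With this, Propositions~\ref{step}, \ref{retreat} and~\ref{depth} are
all established.

\end{document}
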